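\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorems}{Main Theorems}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\PA}{{\rm PA}}
\newcommand{\HF}{{\rm HF}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\Con}{\mathop{\rm Con}}
\newcommand{\Coll}{\mathop{\rm Coll}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\nxt}{next}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\concat}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}

\title{Non-embeddable $\omega_1$-like models of set theory without $\diamondsuit$}
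\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuchs, Gitman and Hamkins used $\diamondsuit$, and in one case a Mahlo cardinal, to refute the Hamkins embedding theorems for $\omega_1$-like models. We prove in $\ZFC$ that every consistent extension of $\ZFC$ has $\omega_1$-like models $M$ and $N$ whose ordinals order-embed into each other, such that $M$ does not embed into $N$, even in an outer model with the same $\omega_1$. We also remove $\diamondsuit$ from their theorem on models of arithmetic and, granted the consistency of Mahlo cardinals of each finite order, from their construction of $2^{\omega_1}$ incomparable models with the same ordinals. Finally, we answer two of their questions about models that do not embed into their own constructible universe; in the transitive case, an inaccessible cardinal is the exact consistency strength.
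\end{abstract}

\maketitle

\section{Introduction}

An \emph{embedding} between models of set theory is a map $j:M\to N$ such that $x\in^M y$ if and only if $j(x)\in^N j(y)$. No further elementarity is required. Hamkins~\cite{Hamkins} showed that such maps are plentiful among the countable models: any two countable models are comparable; $M$ embeds into $N$ as soon as $\Ord^M$ order-embeds into $\Ord^N$; every $M$ embeds into $L^M$; and every $M$ embeds into the hereditarily finite sets $\HF^N$ of any nonstandard $N\models\PA$.

Fuchs, Gitman and Hamkins~\cite{FGH} showed that all four assertions can fail for $\omega_1$-like models. From $\diamondsuit$ and $\Con(\ZFC)$ they obtained $2^{\omega_1}$ pairwise incomparable models with bi-embeddable ordinals, and with identical ordinals if $\ZFC$ has an $\omega$-model. From $\diamondsuit$ and $\Con(\ZFC)$ they also obtained $\omega_1$-like models $M\models\ZFC$ and $N\models\PA$ with no embedding of $M$ into $\HF^N$. Starting from a Mahlo cardinal, they forced a transitive $\omega_1$-like $M$ that does not embed into $L^M$. They closed with four questions: whether $\diamondsuit$ can be eliminated; whether an inaccessible can replace the Mahlo cardinal; whether $\Con(\ZFC)$ suffices when transitivity is dropped; and how far non-embeddability can be absolute. Our results bear on each of these.

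Let $\Lambda$ be the L\'evy scheme, which asserts for each standard $n$ that there is an $n$-Mahlo cardinal $\kappa$ with $V_\kappa\prec_{\Sigma_n}V$. The theory $\ZFC+\Lambda$ is equiconsistent with $\ZFC$ plus the scheme ``there is an $n$-Mahlo cardinal'' (see \cite[\S3]{EnayatSurvey}), and so it is weaker than a weakly compact cardinal.

\begin{maintheorems}
The following are provable in $\ZFC$.
\begin{enumerate}
\item Every consistent extension of $\ZFC$ has $\omega_1$-like models $M$ and $N$ such that $\Ord^M$ and $\Ord^N$ order-embed into each other, but $M$ does not embed into $N$. No outer model with the same $\omega_1$ contains such an embedding.
\item Every consistent extension of $\PA$ has an $\omega_1$-like model $N$ such that the model $M$ of statement~(1) does not embed into $\HF^N$.
\item Every consistent extension of $\ZFC+\Lambda$ has $2^{\omega_1}$ pairwise incomparable $\omega_1$-like models, all with the same ordinals.
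\item If $\kappa$ is inaccessible in $L$, then in the extension of $L$ by $\Coll(\omega,{<}\kappa)$, the transitive $\omega_1$-like models $L_{\omega_1}[x]$, for $x\of\omega$, satisfy
$$L_{\omega_1}[x]\text{ embeds into }L_{\omega_1}[y]\quad\longleftrightarrow\quad x\in L[y].$$
In particular, if $x\notin L$, then $L_{\omega_1}[x]$ does not embed into its own constructible universe.
\item If $\diamondsuit$ holds and $\ZFC$ is consistent, then some nonstandard $\omega_1$-like $M\models\ZFC$ does not embed into $L^M$.
\end{enumerate}
\end{maintheorems}

These are theorems~\ref{T.Main}, \ref{T.PA}, \ref{T.Family}, \ref{T.Transitive} and~\ref{T.OwnL} below. Statements (1) and (2) refute two of the four embedding assertions from $\Con(\ZFC)$ alone. Statements (4) and (5) answer the second and third questions of \cite{FGH}, with optimal consistency hypotheses. Statement (3) removes both $\diamondsuit$ and the $\omega$-model from the incomparability theorem, at the price of a stronger consistency assumption. We do not know whether two \emph{mutually} non-embeddable models can be obtained from $\Con(\ZFC)$ alone, and so that form of the first question remains open.

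Most of the work goes into statement (1). Moore~\cite{Moore} found a coloring of pairs of countable ordinals that is constant on no uncountable rectangle. We code this coloring into $M$, and we build $N$ so that it contains no coloring of that kind. For arithmetic, such an $N$ comes from conservative end-extensions, which were also Kossak's tool in constructing incomparable $\omega_1$-like models of $\PA$ under the stronger arithmetic notion of embedding~\cite{Kossak}. For set theory, by results of Kaufmann and Enayat, the corresponding supply of conservative extensions exists exactly for the completions containing $\Lambda$. To handle an arbitrary theory we use instead Velleman's $(\omega,1)$-morass together with finite iterations of ultrafilters.

\section{$\omega_1$-like models, rectangles and morasses}

A model of $\ZFC$ is \emph{$\omega_1$-like} if it is uncountable and each of its sets $V_\alpha$ is countable. An extension of $K$ is a \emph{top-extension} if its new elements have rank above all ordinals of $K$. A proper top-extension is \emph{topless} if it has no least new ordinal. An elementary extension $K'$ of $K$ is \emph{conservative} if every subset of $K'$ definable with parameters meets $K$ in a set definable with parameters over $K$. When a model of $\ZFC$ carries additional predicates, there are only countably many of them, and we require the axiom schemes for the expanded language.

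\begin{lemma}[Keisler--Morley \cite{KM}; see {\cite[\S2]{FGH}}]\label{L.KM}
Every countable model of $\ZFC$, possibly with additional predicates, has a countable topless elementary top-extension.
\end{lemma}

The generic ultrapower proof in \cite{FGH}, which gives toplessness, is unaffected by the extra predicates. By a \emph{chain} we mean a continuous sequence $\la K_\alpha\ra$ of countable models, each a proper elementary top-extension of the earlier ones, with a chosen ordinal $d_\alpha\in K_{\alpha+1}\setminus K_\alpha$ for each $\alpha$. The union of a chain of length $\omega_1$ is $\omega_1$-like. An element $b$ \emph{codes $X$ below $\delta$} if $\alpha\in X\leftrightarrow d_\alpha\in b$ for all $\alpha<\delta$.

\begin{lemma}\label{L.Coding}
Suppose that a chain has been defined through a countable limit ordinal $\delta$, and that $X_n\of\delta$ for $n<\omega$. Suppose that for every successor $\gamma<\delta$, each $X_n$ is coded below $\gamma$ in $K_\gamma$. Then $K_\delta$ has a countable topless elementary top-extension in which every $X_n$ is coded below $\delta$.
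\end{lemma}

\begin{proof}
Consider the class forcing of $K_\delta$ whose conditions are the functions $\omega\times\lambda\to2$, for ordinals $\lambda$, ordered by extension. Enumerate its definable dense classes as $D_i$, and choose successor ordinals $\gamma_0<\gamma_1<\cdots$ cofinal in $\delta$ so that the parameters of $D_i$ lie in $K_{\gamma_i}$. We choose conditions $p_i\in D_i\cap K_{\gamma_i}$, starting with $p_{-1}=\emptyset$. Working in $K_{\gamma_i}$, first extend $p_{i-1}$ through the ordinal $d_{\gamma_i-1}$, filling in row $n$, for each $n\leq i$, according to a code for $X_n$ below $\gamma_i$. Then extend into $D_i$. The second extension passes no $d_\alpha$, because it takes place in $K_{\gamma_i}$.

The union $C$ of the $p_i$ is generic and adds no sets, so $\la K_\delta,C\ra\models\ZFC$. For $\gamma_n\leq\alpha<\delta$ we have $C(n,d_\alpha)=1$ just in case $\alpha\in X_n$. Apply lemma~\ref{L.KM} to $\la K_\delta,C\ra$. In the extension, cut row $n$ off at a new ordinal, and correct it below $d_{\gamma_n}$ using a code for $X_n$ below $\gamma_n$.
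\end{proof}

Call a structure $\la N,\in\ra$ \emph{rectangular} if for all sequences $\la a_\xi\mid\xi<\omega_1\ra$ and $\la b_\eta\mid\eta<\omega_1\ra$ from $N$, there are uncountable $A,B\of\omega_1$ such that $a_\xi\in b_\eta$ has the same truth value for all $\xi\in A$ and $\eta\in B$ with $\xi<\eta$. Any structure that embeds into a rectangular structure is rectangular.

We recall Moore's coloring. Fix cofinal sets $C_\beta\of\beta$, for $0<\beta<\omega_1$, containing $0$ and having finite intersection with every smaller ordinal. The walk from $\beta$ to $\alpha<\beta$ is given by $\beta_0=\beta$ and $\beta_{i+1}=\min(C_{\beta_i}\setminus\alpha)$, until $\alpha$ is reached. The lower trace $L(\alpha,\beta)$ consists of the ordinals $\max\bigcup_{j\leq i}(C_{\beta_j}\cap\alpha)$ for $\beta_i>\alpha$. Let $e_\beta(\alpha)$ be the largest of the numbers $|C_{\beta_i}\cap\alpha|$ for $\beta_i>\alpha$. By a theorem of Todor\v cevi\'c, any two of the functions $e_\beta$ differ only finitely on their common domain. Finally, $\osc(\alpha,\beta)$ counts the consecutive pairs $\xi<\xi'$ in $L(\alpha,\beta)$ with $e_\alpha(\xi)\leq e_\beta(\xi)$ and $e_\alpha(\xi')>e_\beta(\xi')$.

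\begin{theorem}[Moore \cite{Moore}]\label{T.Moore}
If $A,B\of\omega_1$ are uncountable, then the set of values $\osc(\alpha,\beta)$, for $\alpha\in A$ and $\beta\in B$ with $\alpha<\beta$, contains arbitrarily long intervals.
\end{theorem}

\begin{lemma}\label{L.Wild}
Every countable model of $\ZFC$ has an $\omega_1$-like elementary top-extension that is not rectangular in any outer model with the same $\omega_1$.
\end{lemma}

\begin{proof}
Let $X_\beta=\{\alpha<\beta\mid\osc(\alpha,\beta)\text{ is odd}\}$. For each $\delta<\omega_1$ there are only countably many sets $X_\beta\cap\delta$. Indeed, if $\alpha<\delta<\beta$, then the walk from $\beta$ to $\alpha$ follows the walk to $\delta$ until it either reaches $\delta$ or drops into one of the finite sets $C_{\beta_i}\cap\delta$. So $X_\beta\cap\delta$ is determined by this finite sequence of finite sets together with $e_\beta\restrict\delta$.

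Build a chain over the given model so that every $X_\beta$ is coded below $\delta$ in $K_{\delta+1}$. By adding or removing $d_\delta$, it is then also coded below $\delta+1$ in $K_{\delta+1}$. Thus the successor stages need no attention, and lemma~\ref{L.Coding} handles the limit stages. If $b_\beta$ codes $X_\beta$ below $\beta$, then by theorem~\ref{T.Moore} the sequences $\la d_\alpha\ra$ and $\la b_\beta\ra$ show that the union is not rectangular. That theorem applies to the same sets $C_\beta$ in every outer model with the same $\omega_1$.
\end{proof}

Our last ingredient is Velleman's theorem~\cite{Velleman} that neat simplified $(\omega,1)$-morasses exist in $\ZFC$. After a new least point is adjoined, such a morass provides natural numbers $0<\sigma_k<\theta_k$ with $\theta_{k+1}=2\theta_k-\sigma_k$, and families $\F_{k\omega}$ of increasing maps $\theta_k\to\omega_1$, as follows. Let $s_k^0,s_k^1:\theta_k\to\theta_{k+1}$ be given by
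$$s_k^0(t)=t,\qquad s_k^1(t)=\begin{cases}t&\text{if }t<\sigma_k,\\ t+\theta_k-\sigma_k&\text{if }t\geq\sigma_k.\end{cases}$$
For $k\leq l<\omega$, let $\F_{kl}$ consist of the compositions $s_{l-1}^{i_{l-1}}\circ\cdots\circ s_k^{i_k}$. Then
\begin{itemize}
\item $\F_{k\omega}=\{f\circ d\mid f\in\F_{l\omega},\ d\in\F_{kl}\}$ whenever $k\leq l$;
\item any finitely many maps in $\bigcup_k\F_{k\omega}$ factor in this way through a single $f\in\F_{l\omega}$, for all large enough $l$;
\item the ranges of these maps cover $\omega_1$.
\end{itemize}
Note that $s_k^i(u)=s_k^{i'}(u')$ implies $u=u'$, and also $u<\sigma_k$ if $i\neq i'$. It follows by induction that if $f,g\in\F_{k\omega}$ and $f(t)=g(t')$, then $t=t'$ and $f\restrict t=g\restrict t$.

\begin{lemma}\label{L.Split}
If $E\of\F_{k\omega}$ is uncountable, then there are $l\geq k$ and $\rho:\sigma_l\to\omega_1$ such that for both $i=0$ and $i=1$, the following set is uncountable:
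$$E^i_{l,\rho}=\{e\in E\mid e=f\circ s_l^i\circ d\text{ for some }d\in\F_{kl}\text{ and }f\in\F_{l+1,\omega}\text{ extending }\rho\}.$$
\end{lemma}

\begin{proof}
For $e\in E$ let $\alpha_e=\max\ran e$. For $l\geq k$ let $P_l(e)=\alpha_e\cap\ran f$, where $f\in\F_{l\omega}$ has $\alpha_e$ in its range. This finite set does not depend on $f$, and $\bigcup_lP_l(e)=\alpha_e$. Take a countable $\mathcal M\prec H_{\omega_2}$ containing $E$ and the morass, and let $\delta=\mathcal M\cap\omega_1$. Then $\alpha_e\geq\delta$ for $e\in E\setminus\mathcal M$.

We claim that $P_l(e)\cap\delta\neq P_l(e')\cap\delta$ for some $l$ and some $e,e'\in E\setminus\mathcal M$. Otherwise, for each $\gamma<\delta$ there is an $l$ such that $\gamma\in P_l(e)$ for all but countably many $e\in E$. By elementarity this holds for each $\gamma<\omega_1$. One $l$ then serves for infinitely many $\gamma$, and so some $P_l(e)$ is infinite, a contradiction.

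Factor these $e$ and $e'$ through a common $f_m=f'_m\in\F_{m\omega}$ with $m$ large, writing $f_j=f_{j+1}\circ s_j^{i_j}$ and $f'_j=f'_{j+1}\circ s_j^{i'_j}$, with $f_k=e$ and $f'_k=e'$. By the claim, there is a largest $l$ such that $\delta\cap\ran f_l\neq\delta\cap\ran f'_l$. The maps $f_{l+1}$ and $f'_{l+1}$ have the same part below $\delta$. This would remain true of $f_l$ and $f'_l$ if $i_l=i'_l$, or if $f_{l+1}(\sigma_l-1)\geq\delta$. Hence $i_l\neq i'_l$, and $\rho=f_{l+1}\restrict\sigma_l=f'_{l+1}\restrict\sigma_l$ belongs to $\mathcal M$. Each set $E^i_{l,\rho}$ belongs to $\mathcal M$ and has an element outside $\mathcal M$, so it is uncountable.
\end{proof}

\section{Rectangular $\omega_1$-like models of set theory}

\begin{theorem}\label{T.Rect}
Every consistent extension $T$ of $\ZFC$ has an $\omega$-nonstandard $\omega_1$-like model that is rectangular, and remains so in every outer model with the same $\omega_1$.
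\end{theorem}

The model will be generated by ordinals $c_\alpha$ for $\alpha<\omega_1$. Each step of the morass doubles a finite configuration of generators above a root. If the two copies have the same type over the sets of rank below the root, then the model is $\omega_1$-like; this is the familiar way in which morasses produce two-cardinal models. To make it rectangular, we shall also make the second copy generic over the first. The difficulty is to meet both demands while preserving the genericity arranged at earlier steps. We do this by building each configuration one component at a time and interleaving the components of the two copies.

Expand $T$ by a set-like global well-order, which is a conservative addition, and by a constant for a nonstandard natural number. Fix an $\omega$-saturated model $\mathfrak C$ of the result. We work in $\mathfrak C$ through the proof of lemma~\ref{L.Double}. \emph{Definable} means definable without parameters unless parameters are named, and \emph{least} refers to the global well-order, except that ordinals have their usual order. The lengths of all tuples are standard.

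Suppose that $U$ is an ultrafilter on a set $Y$ and is definable from a tuple $a$. Say that $z$ is \emph{$U$-generic over $a$} if $z$ lies in every member of $U$ that is definable from $a$. Such a $z$ exists by saturation, and for every formula $\varphi$ it satisfies
\begin{equation}\label{E.Los}
\varphi(a,z)\quad\longleftrightarrow\quad\{y\in Y\mid\varphi(a,y)\}\in U.\tag{$*$}
\end{equation}

A \emph{tower} $\T$ of height $\theta$ consists of a definable strictly increasing $F:\Ord\to\Ord$ with $F(\alpha)>\alpha$, definable functions $U_1,\dots,U_m$, and a \emph{level} $\ell(k)<\theta$ for each $k$, with one index of level $t$ distinguished for each $t<\theta$. A \emph{base} is a sequence $x=\la x_t\mid t<\theta\ra$ of ordinals with $F(x_t)<x_{t+1}$. A \emph{run} is a tuple $G=(x,z_1,\dots,z_m)$ in which $x$ is a base and each \emph{component} $z_k$ is $U_k(x,z_{<k})$-generic over $(x,z_{<k})$. We require of a tower that:
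\begin{itemize}
\item whenever $(x,z_{<k})$ satisfies the definition of a run so far, $U_k(x,z_{<k})$ is an ultrafilter on a subset of $V_{F(x_{\ell(k)})}$;
\item in every run, the distinguished component of level $t$ is an ordinal $c_t\geq x_t$.
\end{itemize}
Thus runs exist, and $x_t\leq c_t<F(x_t)<x_{t+1}$. We write $x(G)$ for the base of $G$ and $c(G)$ for $\la c_t\mid t<\theta\ra$. Principal ultrafilters are allowed, so a component may simply be a definable function of the earlier entries.

Two runs \emph{agree through level $t$} if they have the same $x_0,\dots,x_t$ and the same components of all levels $\leq t$. Runs $G$ and $H$ are \emph{in phase} if, for every $k$, the $k$th component of each is generic, for its own ultrafilter, over the bases and the first $k-1$ components of both. Every run is in phase with itself.

\begin{sublemma}\label{L.Double}
Let $\T$ be a tower of height $\theta$, let $0<\sigma<\theta$, and let $s^0,s^1:\theta\to2\theta-\sigma$ be the identity and the shift at $\sigma$, as above. Let $\Phi$ and $\Xi$ be finite sets of formulas. There are a tower $\T^*$ of height $2\theta-\sigma$ and maps $\pi_0,\pi_1$ from runs of $\T^*$ to runs of $\T$ such that the following hold for all runs $G,H$ of $\T^*$, all $i,j<2$ and all $t<\theta$.
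\begin{enumerate}
\item[(a)] $c(\pi_iG)=c(G)\circ s^i$ and $x_t(\pi_iG)\geq x_{s^i(t)}(G)$.
\item[(b)] If $G$ and $H$ agree through level $s^i(t)$, then $\pi_iG$ and $\pi_iH$ agree through level $t$.
\item[(c)] The runs $\pi_0G$ and $\pi_1G$ agree through level $\sigma-1$. Furthermore, $\chi(p,c(\pi_0G))\leftrightarrow\chi(p,c(\pi_1G))$ for all $\chi\in\Xi$ and $p\in V_{c_{\sigma-1}(G)}$.
\item[(d)] If $G$ and $H$ are in phase, then so are $\pi_iG$ and $\pi_jH$.
\item[(e)] Suppose that $G$ and $H$ are in phase and agree through level $\sigma-1$, that $t\geq\sigma$, and that $c_{\theta-1}(G)<x_{s^1(t)}(H)$. Then for each $\varphi\in\Phi$, the truth value of $\varphi(c(\pi_0G),c(\pi_1H))$ depends only on $x(\pi_0G)$ and $x(\pi_1H)\restrict t$.
\end{enumerate}
\end{sublemma}

\begin{proof}
Write $s=s^1$. A run of $\T^*$ will have a base $v$, followed by the components
$$x_0,\dots,x_{\theta-1},\quad I_\sigma,x'_\sigma,\dots,I_{\theta-1},x'_{\theta-1},\quad A_1,z_1,\tau_1,z'_1,\quad\dots,\quad A_m,z_m,\tau_m,z'_m$$
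in this order. Its projections will be $\pi_0G=(x,z_1,\dots,z_m)$ and $\pi_1G=(x',z'_1,\dots,z'_m)$, where $x'_t=x_t=v_t$ for $t<\sigma$. The levels are as follows.
$$\begin{array}{c|ccccc}
\text{component}&x_t&I_t,\ x'_t&z_k&A_k,\ z'_k&\tau_k\\ \hline
\text{level}&t&s(t)&\ell(k)&s(\ell(k))&\sigma-1
\end{array}$$
The distinguished components are those of $\pi_0G$, followed by those of $\pi_1G$ of levels $\geq\sigma$. Throughout, $\xi$ denotes $F(x_{\sigma-1})$. We define the later components first, because the choice of $x$ and $x'$ depends on their definitions.

\smallskip
\emph{Types.} For standard $n\geq1$, let $\tp_n(a,\xi)$ be the set of pairs $\la e,p\ra$ such that $p\in V_{\xi+\omega\cdot n}$ and $e$ codes a $\Sigma_n$ formula true of $(a,p)$. This is a definable function, and its value is a subset of $V_{\xi+\omega\cdot n}$. Choose standard numbers $1\leq n_m<\dots<n_0$ as follows. Take $n_m$ so large that for each $\chi\in\Xi$, the assertion $\chi(p,c(a))$ is $\Sigma_{n_m}$. Given $n_k$, take $n_{k-1}$ so large that the assertion
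$$\Theta_k(a,\xi,P):\qquad\bigl\{y\in\textstyle\bigcup U_k(a)\bigm|\tp_{n_k}(a\concat y,\xi)\in P\bigr\}\in U_k(a)$$
is $\Sigma_{n_{k-1}}$. If $P$ is a set of values of $\tp_{n_k}(\cdot,\xi)$, then $\la\xi,P\ra\in V_{\xi+\omega\cdot n_{k-1}}$, and so the truth of $\Theta_k(a,\xi,P)$ is determined by $\tp_{n_{k-1}}(a,\xi)$.

\smallskip
\emph{The components $A_k,z_k,\tau_k,z'_k$.} We shall arrange that $x$ and $x'$ are bases for $\T$ with $\tp_{n_0}(x,\xi)=\tp_{n_0}(x',\xi)$. Suppose inductively that $a=(x,z_{<k})$ and $a'=(x',z'_{<k})$ are initial parts of runs of $\T$, and that $\tp_{n_{k-1}}(a,\xi)=\tp_{n_{k-1}}(a',\xi)$.
\begin{itemize}
\item The ultrafilter for $A_k$ is the least ultrafilter on the set $U_k(a')$ that contains $\{A\in U_k(a')\mid A\of B\}$ for every $B\in U_k(a')$.
\item The ultrafilter for $z_k$ is $U_k(a)$.
\item We put $\tau_k=\tp_{n_k}(a\concat z_k,\xi)$.
\item We let $z'_k$ be the least $y\in A_k$ with $\tp_{n_k}(a'\concat y,\xi)=\tau_k$.
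\end{itemize}
To see that $z'_k$ exists, let $P=\{\tp_{n_k}(a'\concat y,\xi)\mid y\in A_k\}$. Since $A_k\in U_k(a')$, we have $\Theta_k(a',\xi,P)$, and therefore $\Theta_k(a,\xi,P)$. The set $P$ is definable from entries that precede $z_k$, so the genericity of $z_k$ gives $\tau_k\in P$, as required.

By its own genericity, $A_k$ is contained in every $B\in U_k(a')$ that is definable from the entries preceding $A_k$. Hence $z'_k$ is $U_k(a')$-generic over $a'$, and the induction continues. If $G$ and $H$ are in phase, the same reasoning applies to sets $B$ definable from the entries preceding $A_k$ in both runs. These entries include the bases and first $k-1$ components of all four projections, which proves (d). Statement (c) follows from the final equality of types, since the components of levels below $\sigma$ in either projection lie in $V_\xi$.

\smallskip
\emph{Reduction to the bases.} Suppose that $G$ and $H$ are in phase and agree through level $\sigma-1$. They then have the same $\xi$ and the same $\tau_k$ for every $k$. Consider the mixed sequence
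$$w=\bigl(x^G,\ x'^H,\ A_1^H,\ z_1^G,\ \dots,\ A_m^H,\ z_m^G\bigr),$$
where the superscript names the run from which an entry is taken. Because
$$\tau_k^H=\tau_k^G=\tp_{n_k}\bigl((x^G,z^G_{\leq k}),\xi\bigr),$$
we see by induction that $z'^H_k$ is a fixed definable function of the entries of $w$ up to $z_k^G$. Consequently $\varphi(c(\pi_0G),c(\pi_1H))$ is a fixed first-order property of $w$. Furthermore, each of the last $2m$ entries of $w$ is generic over the preceding entries of $w$, for an ultrafilter that is a fixed definable function of them. So we may eliminate these entries from right to left by \eqref{E.Los}. After numbering the formulas of $\Phi$ as $\varphi_r$, we obtain a single formula $\psi_\theta$ such that for all such $G$ and $H$,
\begin{equation}\label{E.Reduce}
\varphi_r(c(\pi_0G),c(\pi_1H))\quad\longleftrightarrow\quad\psi_\theta(\la r,x^G\ra,x'^H).\tag{$**$}
\end{equation}
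The formula $\psi_\theta$ depends only on $\T$, $\sigma$, $\Phi$ and the numbers $n_k$. We may therefore use it in choosing $x$ and $x'$.

\smallskip
\emph{The components $x_t,I_t,x'_t$.} Write $Qy$ for ``there are unboundedly many ordinals $y$.'' Given a sequence $u$ of $\sigma$ ordinals, let $\xi=F(u_{\sigma-1})$. The values of $\tp_{n_0}(\cdot,\xi)$ form a set, and a union of set-many bounded classes is bounded. So there is a least $\tau(u)$ such that
$$Qy_\sigma\cdots Qy_{\theta-1}\ \bigl[\tp_{n_0}(u\concat\la y_\sigma,\dots,y_{\theta-1}\ra,\xi)=\tau(u)\bigr].$$
Call a sequence $u$ of length $t$, where $\sigma\leq t\leq\theta$, \emph{good} if
$$Qy_t\cdots Qy_{\theta-1}\ \bigl[\tp_{n_0}(u\concat\la y_t,\dots,y_{\theta-1}\ra,\xi)=\tau(u\restrict\sigma)\bigr].$$
Every sequence of length $\sigma$ is good, and a good sequence of length less than $\theta$ has unboundedly many good one-point extensions.

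By downward induction on $t=\theta-1,\dots,\sigma$, we define formulas $\psi_t(p,u)$, for good $u$ of length $t$. Say that $y$ \emph{suits} $(u,I)$ if $u\concat y$ is good and $\psi_{t+1}(p,u\concat y)\leftrightarrow\psi_t(p,u)$ for all $p\in I$. Define $\psi_t(p,u)$ by recursion on $p$ along the global well-order: it holds just in case, for every finite set $I$ of predecessors of $p$, unboundedly many $y$ suit $(u,I)$ and satisfy $\psi_{t+1}(p,u\concat y)$. Then for every finite $I$, unboundedly many $y$ suit $(u,I)$. This follows by induction on the largest element $p$ of $I$. It is immediate if $\psi_t(p,u)$ holds. If it fails, with witness $I'$, apply the induction hypothesis to $I'\cup(I\setminus\{p\})$; all but boundedly many of the resulting $y$ satisfy $\neg\psi_{t+1}(p,u\concat y)$. Here finiteness is meant in the sense of $\mathfrak C$.

Let $\nxt(u,I,\alpha)$ be the least $y\geq\alpha$ that suits $(u,I)$. For $\sigma\leq t<\theta$, put
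$$x_t=\nxt(x\restrict t,\emptyset,v_t)\qquad\text{and}\qquad x'_t=\nxt(x'\restrict t,I_t,v_{s(t)}).$$
The ultrafilter for $I_t$ is the least ultrafilter on the finite subsets of $\omega\times{}^\theta v_{s(t)}$ that contains $\{I\mid p\in I\}$ for every $p\in\omega\times{}^\theta v_{s(t)}$. Both $x$ and $x'$ are good, so they have the same $\tp_{n_0}$.

Let $h(\alpha)\geq\alpha$ be a definable bound for the values $\nxt(u,I,\alpha)$ with $u,I\in V_{\alpha+\omega}$. Give $\T^*$ a definable strictly increasing function $F^*$ with $F^*(\alpha)\geq F(h(\alpha))+\omega^2$. If $v$ is a base for $F^*$, then by induction on $t$,
$$v_t\leq x_t\leq h(v_t)\qquad\text{and}\qquad v_{s(t)}\leq x'_t\leq h(v_{s(t)}).$$
It follows that $x$ and $x'$ are bases for $\T$, and that each ultrafilter of level $u$ in $\T^*$ lives on a subset of $V_{F^*(v_u)}$. Thus $\T^*$ is a tower, and (a) and (b) hold by construction.

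Finally, assume the hypotheses of (e), and let $p=\la r,x^G\ra$. For $t\leq t'<\theta$, all entries of $x^G$ are below $v^H_{s(t')}$. Since $I^H_{t'}$ is generic over $x^G$, we have $p\in I^H_{t'}$. Hence $\psi_{t'+1}(p,x'^H\restrict(t'+1))$ is equivalent to $\psi_{t'}(p,x'^H\restrict t')$. So the right side of \eqref{E.Reduce} is equivalent to $\psi_t(p,x'^H\restrict t)$, which proves (e).
\end{proof}

\begin{proof}[Proof of theorem~\ref{T.Rect}]
Add constants $c_\alpha$ for $\alpha<\omega_1$, and write $c_f$ for the tuple $\la c_{f(t)}\mid t\in\dom f\ra$. We omit the symbol $\circ$. Let $\Sigma$ consist of the theory of $\mathfrak C$ and the following assertions.
\begin{enumerate}
\item[(i)] Each $c_\beta$ is an ordinal, and $h(c_{\alpha_1},\dots,c_{\alpha_r})\in V_{c_\beta}$ whenever $h$ is a definable function and $\alpha_1,\dots,\alpha_r<\beta$.
\item[(ii)] If $f,g\in\F_{k\omega}$ and $f(t)=g(t)$, then for every formula $\chi$,
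$$\forall p\in V_{c_{f(t)}}\ \bigl(\chi(p,c_f)\leftrightarrow\chi(p,c_g)\bigr).$$
\item[(iii)] Suppose that $f,g,g'\in\F_{k+1,\omega}$ agree below $\sigma_k$, that $\sigma_k\leq t<\theta_k$, that $gs_k^1$ and $g's_k^1$ agree below $t$, and that $f(\theta_k-1)$ is less than both $gs_k^1(t)$ and $g's_k^1(t)$. Then for every formula $\varphi$,
$$\varphi(c_{fs_k^0},c_{gs_k^1})\leftrightarrow\varphi(c_{fs_k^0},c_{g's_k^1}).$$
\end{enumerate}

\emph{The theory $\Sigma$ is consistent.} Consider a finite part of it. By factoring through a single member of some $\F_{n\omega}$, we may suppose that its constants are indexed by $\theta_n$ and that its maps lie in the families $\F_{kn}$. Let $\T_0$ be a tower of height $\theta_0$ whose only components are the $c_t$, where $c_t$ is the least ordinal $\geq x_t$ such that $V_{c_t}$ is closed under the finitely many functions occurring in (i). Obtain $\T_{l+1}$ from $\T_l$ by lemma~\ref{L.Double} with $\sigma=\sigma_l$. For $\Phi$ take the formulas occurring in (iii) with $k=l$. For $\Xi$ take the formulas $\chi(p,c\circ d)$, where $\chi$ occurs in (ii) with some $k\leq l$ and $d\in\F_{kl}$.

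Let $R$ be a run of $\T_n$, and interpret the constants by $c(R)$. A binary word $w=\la i_k,\dots,i_{n-1}\ra$ determines a map $f_w=s_{n-1}^{i_{n-1}}\cdots s_k^{i_k}$ and a run $R_w=\pi_{i_k}\cdots\pi_{i_{n-1}}R$ of $\T_k$. By (a), we have $c(R_w)=c(R)\circ f_w$ and $x_t(R_w)\geq x_{f_w(t)}(R)$. In particular every $c_u(R)$ is a component of a run of $\T_0$, so (i) holds. By (d), any two runs $R_w$ of the same tower are in phase.

We claim that if $f_w(t)=f_{w'}(t)$, then $R_w$ and $R_{w'}$ agree through level $t$, and the equivalence in (ii) holds for $f_w$, $f_{w'}$ and the formulas $\chi$ under consideration. We argue by induction on $n-k$, for all runs $R$ at once. Write $w=\bar w\concat i$ and $w'=\bar w'\concat i'$. Then $f_{\bar w}(t)$ and $f_{\bar w'}(t)$ have a common value $u$. The induction hypothesis, applied to $\pi_iR$, gives the claim for $\bar w\concat i$ and $\bar w'\concat i$. If $i\neq i'$, then $u<\sigma_{n-1}$, and so (c) and (b) give it for $\bar w'\concat i$ and $\bar w'\concat i'$. This proves the claim, and with it (ii).

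For (iii), choose words for $f,g,g'$, and let $G,H,H'$ be the corresponding runs of $\T_{k+1}$. They are pairwise in phase. By the claim they agree through level $\sigma_k-1$, while $\pi_1H$ and $\pi_1H'$ agree through level $t-1$. Also
$$c_{\theta_k-1}(G)=c_{f(\theta_k-1)}(R)<x_{gs_k^1(t)}(R)\leq x_{s_k^1(t)}(H),$$
and similarly for $H'$. So (iii) follows from (e).

\smallskip
Let $N$ be the definable closure of the $c_\alpha$ in a model of $\Sigma$. The global well-order provides Skolem functions, so $N\models\Sigma$. Every element of $N$ has the form $h(c_f)$, with $h$ definable and $f\in\F_{k\omega}$ for some $k$, and we may require $\ran f$ to contain any given countable ordinal.

\smallskip
\emph{The model $N$ is $\omega_1$-like.} By (i), the $c_\alpha$ are increasing and cofinal in $\Ord^N$. Write each element of $V_{c_\alpha}^N$ as $h(c_f)$ with $f\in\F_{k\omega}$ and $f(t)=\alpha$. By (ii), applied to the formula $p=h(c)$, the element is determined by $h$, $k$ and $t$. Thus $V_{c_\alpha}^N$ is countable.

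\smallskip
\emph{The model $N$ is rectangular.} Let $a_\xi,b_\xi\in N$ for $\xi<\omega_1$. After passing to an uncountable set of indices, we have $a_\xi=h(c_{e_\xi})$ and $b_\xi=h'(c_{e_\xi})$, where $h$, $h'$ and $k$ are fixed and $e_\xi\in\F_{k\omega}$. By including $\xi$ in the range of $e_\xi$ and thinning again, we may assume that the $e_\xi$ are distinct. Lemma~\ref{L.Split} gives $l\geq k$, uncountable sets $A$ and $B$, and fixed $d,d'\in\F_{kl}$, such that
$$e_\xi=f_\xi s_l^0d\quad(\xi\in A)\qquad\text{and}\qquad e_\eta=g_\eta s_l^1d'\quad(\eta\in B),$$
where all the maps $f_\xi,g_\eta\in\F_{l+1,\omega}$ agree below $\sigma_l$.

Let $t$ be least such that $g_\eta s_l^1(t)$ takes uncountably many values, so that $t\geq\sigma_l$. Thin $B$ so that $g_\eta s_l^1\restrict t$ is constant and $g_\eta s_l^1(t)$ is strictly increasing in $\eta$. By (iii), for each $\xi\in A$ the truth value of $a_\xi\in b_\eta$ is the same for all $\eta\in B$ above some countable ordinal $\eta(\xi)$. Thin $A$ so that this value does not depend on $\xi$. Finally, choose elements of $A$ and $B$ alternately for $\omega_1$ steps, in increasing order, placing each $\eta$ above $\eta(\xi)$ for all previously chosen $\xi$. The resulting sets are as required.

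This last argument used only the axioms $\Sigma$ and the properties of the morass, and these persist in any outer model with the same $\omega_1$.
\end{proof}

\section{Non-embeddable and incomparable $\omega_1$-like models}

Statements (1) and (2) of the main theorem now follow quickly.

\begin{theorem}\label{T.Main}
Every consistent extension $T$ of $\ZFC$ has $\omega_1$-like models $M$ and $N$ whose ordinals order-embed into each other, such that no outer model with the same $\omega_1$ contains an embedding of $M$ into $N$.
\end{theorem}

\begin{proof}
Obtain $M$ by applying lemma~\ref{L.Wild} to a countable $\omega$-nonstandard model of $T$, and obtain $N$ from theorem~\ref{T.Rect}. In any such outer model $N$ is rectangular and $M$ is not, so there is no embedding. As observed in \cite{FGH}, the ordinals of a nonstandard $\omega_1$-like model contain $\mathbb Q\cdot\omega_1$, into which every $\omega_1$-like linear order embeds.
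\end{proof}

The next two proofs share a standard pressing-down argument. Suppose that $K$ is the union of a chain $\la K_\alpha\mid\alpha<\omega_1\ra$ of models of set theory, or of finite set theory, and that $K_{\delta+1}$ is conservative over $K_\delta$ for all $\delta$ in a stationary set $S$ of limit ordinals. Let $b_\delta\in K$ for $\delta\in S$. By cutting $b_\delta$ off at a new rank of $K_{\delta+1}$, we see that its trace on $K_\delta$ is definable over $K_\delta$, from a parameter that lies in some earlier $K_\gamma$. By Fodor's lemma and elementarity, there are a stationary $B\of S$ and a single set $D\of K$ such that
\begin{equation}\label{E.Press}
a\in b_\delta\ \longleftrightarrow\ a\in D\qquad\text{for all $\delta\in B$ and $a\in K_\delta$}.\tag{$\dagger$}
\end{equation}

\begin{theorem}\label{T.PA}
Every consistent extension of $\PA$ has an $\omega_1$-like model $N$ such that $\HF^N$ is rectangular. In particular, the model $M$ of theorem~\ref{T.Main} does not embed into $\HF^N$.
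\end{theorem}

\begin{proof}
Every countable model of $\PA$ has a countable proper conservative elementary end-extension, by the MacDowell--Specker theorem as refined by Gaifman and Phillips (see \cite{KS}). Let $N$ be the union of a continuous $\omega_1$-chain of such extensions $N_\alpha$. Given $a_\xi,b_\xi\in\HF^N$, obtain $B$ and $D$ as in \eqref{E.Press}, with $B$ inside the club of $\delta$ such that $a_\xi\in N_\delta$ for all $\xi<\delta$. Let $A$ be an uncountable set on which the truth value of $a_\xi\in D$ is constant.
\end{proof}

For statement (3) we use the following theorem of Kaufmann~\cite{Kaufmann} and Enayat~\cite{Enayat}, which builds on Schmerl and Shelah~\cite{SS}; see \cite[\S4.1]{EnayatSurvey} for this formulation. A consistent completion $T$ of $\ZFC$ contains $\Lambda$ if and only if it has a consistent extension $\overline T$, in a countable language with a global well-order and with the $\ZFC$ schemes for that language, such that every model of $\overline T$ has a proper conservative elementary top-extension.

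\begin{theorem}\label{T.Family}
Every consistent extension of $\ZFC+\Lambda$ has $2^{\omega_1}$ pairwise incomparable $\omega_1$-like models, all with the same ordinals.
\end{theorem}

\begin{proof}
Complete the theory and fix $\overline T$ as above. We first check, by Gaifman's method of iterating a definable type, that every countable $K\models\overline T$ has a countable conservative elementary top-extension that is topless. The type over $K$ of a new ordinal in a conservative top-extension is definable. Its defining scheme gives a type over every elementary extension of $K$. This type again generates a proper conservative top-extension, since that fact is expressed by first-order sentences about the scheme. Adjoin elements $y_i$ for $i\in\mathbb Z$, each realizing this type over the model $K_{<i}$ generated by $K$ and the $y_j$ with $j<i$. The result is a conservative top-extension of $K$ and of each $K_{<i}$. If an element $h(y_i,\dots,y_j,q)$, with $q\in K$, lies in $K_{<i}$, then the iterated defining scheme defines it there from parameters in $K$, and so it lies in $K$. Thus every new ordinal is outside some $K_{<i}$, and hence above $y_{i-1}$.

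Fix a countable $\omega$-nonstandard $K_0\models\overline T$. For each set $S$ of countable limit ordinals, build a chain $\la K^S_\alpha\ra$ of topless extensions over $K_0$, with union $M_S$. For $\delta\in S$, use lemma~\ref{L.Coding} to code the ladder $C_\delta$ below $\delta$ by some $u_\delta\in K^S_{\delta+1}$. The lemma applies because the proper initial segments of $C_\delta$ are finite. At all other stages take a conservative extension.

Suppose that $S\setminus S'$ is stationary and that $j:M_S\to M_{S'}$ is an embedding. For a club of $\delta$, we have $j(d_\alpha)\in K_\delta^{S'}$ for all $\alpha<\delta$. Apply \eqref{E.Press} in $M_{S'}$ to the elements $j(u_\delta)$, for those $\delta\in S\setminus S'$ that lie in this club. We obtain a stationary $B$ and a set $D$ such that
$$C_\delta=\{\alpha<\delta\mid j(d_\alpha)\in D\}\qquad\text{for all }\delta\in B.$$
For $\delta<\delta'$ in $B$, this says that the infinite set $C_\delta$ equals the finite set $C_{\delta'}\cap\delta$, a contradiction. Now fix disjoint stationary sets $S_{\alpha,i}$ of limit ordinals, for $\alpha<\omega_1$ and $i<2$. The sets $S=\bigcup_\alpha S_{\alpha,g(\alpha)}$, for $g:\omega_1\to2$, give $2^{\omega_1}$ pairwise incomparable models.

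It remains to compare their ordinals. Let $\lambda$ be the order type of $\omega_1^{K_0}$. It is a classical theorem of $\ZFC$ that any two uncountable cardinals, as linear orders, are equivalent in the Ehrenfeucht--Fra\"\i ss\'e game of every finite length. In an $\omega$-nonstandard model, the positions from which the second player can survive a nonstandard number of rounds form an external back-and-forth system. So every uncountable cardinal of $M_S$ has order type $\lambda$.

The cardinals of $K^S_{\alpha+1}$ are cofinal and coinitial among its new ordinals, and by toplessness there is no least new cardinal. A $\mathbb Z$-sequence of cardinals therefore divides the new ordinals into intervals $[\kappa,\kappa')\cong\kappa'$, each of type $\lambda$. Hence $\Ord^{M_S}$ has type $\Ord^{K_0}+(\lambda\cdot\mathbb Z)\cdot\omega_1$, regardless of $S$, and we may identify these orders.
\end{proof}

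\section{Models that do not embed into their own constructible universe}

As in \cite{FGH}, the arguments of this section use the fact that a set $X$ can be recovered from $j(X)$ and the restriction of $j$ to a superset of $X$. In the transitive case, the new point is that a $\Delta$-system of conditions can stand in for that restriction. No reflection to a smaller inaccessible cardinal is then needed.

\begin{theorem}\label{T.Transitive}
Suppose that $\kappa$ is inaccessible in $L$ and that $H\of\Coll(\omega,{<}\kappa)$ is $L$-generic. In $L[H]$, for all $x,y\of\omega$, the model $L_\kappa[x]$ embeds into $L_\kappa[y]$ if and only if $x\in L[y]$.
\end{theorem}

\begin{proof}
Fix $\gamma<\kappa$ with $x,y\in L[H\restrict\gamma]$. Since $\kappa$ is inaccessible there and is $\omega_1$ in $L[H]$, both structures are $\omega_1$-like models of $\ZFC$. If $x\in L[y]$, then inclusion is an embedding.

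Conversely, let $j:L_\kappa[x]\to L_\kappa[y]$ be an embedding. Let $\la u_\beta\mid\beta<\kappa\ra\in L[y]$ enumerate $L_\kappa[y]$, write $j(\alpha)=u_{g(\alpha)}$ for $\alpha<\kappa$, and let $\dot g\in L$ be a name for $g$. Working in $L$ below any condition $q$, choose for each $\alpha<\kappa$ an extension of $q$ deciding $\dot g(\alpha)$. We may assume that $\kappa$ many of these have the same restriction to $\gamma$. The $\Delta$-system lemma then gives a condition $q^*\leq q$ and a sequence $\la\alpha_n,\beta_n,r_n\mid n<\omega\ra\in L$ such that the $\alpha_n$ are distinct, the conditions $r_n$ have pairwise disjoint domains involving no coordinates below $\gamma$, and $q^*\cup r_n$ forces $\dot g(\alpha_n)=\beta_n$. By density we may take $q^*\in H$.

The set $X=\{\alpha_n\mid n\in x\}$ belongs to $L_\kappa[x]$. With $b=j(X)$, we have
$$n\in x\ \longleftrightarrow\ u_{g(\alpha_n)}\in b\qquad\text{for all }n.$$
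This is forced over $L[H\restrict\gamma]$ by a condition $q'$ in the remaining part of $H$, which we may take to extend the corresponding part of $q^*$. For all but finitely many $n$, the union $q'\cup r_n$ is a condition, and it forces $g(\alpha_n)=\beta_n$. For these $n$, therefore, $n\in x$ if and only if $u_{\beta_n}\in b$. Hence $x\in L[y]$.
\end{proof}

Taking $y=\emptyset$ and $x\notin L$ gives a transitive $\omega_1$-like model that does not embed into its own $L$, and mutually generic Cohen reals give $\omega_1$ pairwise incomparable transitive models. The hypothesis is optimal, since the existence of any transitive $\omega_1$-like model of $\ZFC$ implies that $\omega_1$ is inaccessible in $L$ (see \cite{FGH}).

\begin{theorem}\label{T.OwnL}
Assume $\diamondsuit$. Let $N_0$ be a countable model of $\ZFC+V{=}L$, and let $r\of\omega^{N_0}$ be Cohen generic over $N_0$. Then $N_0$ has an $\omega_1$-like elementary top-extension $N$ such that the $\omega_1$-like model $M=N[r]$ does not embed into $L^M=N$.
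\end{theorem}

Top-extensions add no dense subsets of Cohen forcing, so $r$ remains generic over each of them. The proof follows the $\diamondsuit$ construction of \cite{FGH}, except that a single extension must now serve for both the source and the target.

\begin{sublemma}\label{L.Kill}
Let $K$ be a countable elementary top-extension of $N_0$, and let $j:\Ord^K\to K$ be any function. There is a countable proper elementary top-extension $K'$ of $K$, containing a function $h$ from a new ordinal into $\omega^K$, such that no $b\in K'$ satisfies
$$h(\alpha)\in r\ \longleftrightarrow\ j(\alpha)\in b\qquad\text{for all }\alpha\in\Ord^K.$$
\end{sublemma}

\begin{proof}
Consider the tree ${}^{<\Ord}\omega$ of $K$. Call a subclass, definable with parameters, \emph{large} if it is dense above some node. A definable union of set-many classes that are not large is not large: above any node we can escape them one after another, using the global well-order and taking unions at limits. So every large class has a large subclass on which a given definable function with set range is constant.

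Suppose that $X$ is dense above a node $s$ of length $\alpha$, and that $f$ is a definable function on the tree. For $k\in\omega^K$, the class $X_k$ of elements of $X$ extending $s\concat k$ is large. Let $Y_k=\{t\in X_k\mid j(\alpha)\in f(t)\}$. The set of $k$ for which $Y_k$ is large belongs to $K$, and so it differs from $r$. Hence either $Y_k$ is large for some $k\notin r$, or $X_k\setminus Y_k$ is large for some $k\in r$. In either case we have a large subclass of $X$ on which $t(\alpha)$ is constant and the equivalence $t(\alpha)\in r\leftrightarrow j(\alpha)\in f(t)$ fails.

Build a descending $\omega$-sequence of large classes that treats each $f$ in this way, makes each definable function with set range constant, and eventually omits the nodes of length below any given ordinal. It generates an ultrafilter on the definable subclasses of the tree. Let $K'$ be the definable ultrapower, and let $h$ be represented by the identity function.
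\end{proof}

\begin{proof}[Proof of theorem~\ref{T.OwnL}]
Build a chain $\la N_\alpha\ra$ whose underlying sets are countable ordinals, and let $N$ be its union. Whenever $N_\delta$ has underlying set $\delta$ and the $\diamondsuit$-sequence at $\delta$ codes a function $\Ord^{N_\delta}\to N_\delta$, obtain $N_{\delta+1}$ and $h_\delta$ by applying lemma~\ref{L.Kill} to that function. Suppose that $j:N[r]\to N$ is an embedding. At some such stage $\delta$, the function used is $j\restrict\Ord^{N_\delta}$. Let $X=\{\alpha\in\dom h_\delta\mid h_\delta(\alpha)\in r\}$, computed in $N[r]$, and let $b=j(X)\cap V_\gamma^N$ for a new ordinal $\gamma$ of $N_{\delta+1}$. Then $b\in N_{\delta+1}$ satisfies the equivalence that the lemma excludes.
\end{proof}

\section{Questions}

Theorem~\ref{T.Main} rules out an embedding in only one direction, and theorem~\ref{T.Family} uses the L\'evy scheme. What remains of the first question of \cite{FGH} is therefore the following.

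\begin{question}
Does $\ZFC+\Con(\ZFC)$ prove that there are two incomparable $\omega_1$-like models of $\ZFC$?
\end{question}

In any universe witnessing a negative answer, $\diamondsuit$ must fail and, for some $n$, the existence of an $n$-Mahlo cardinal must be inconsistent.

Our rectangular models come from the compactness theorem, and the argument gives no control over their natural numbers.

\begin{question}
If an extension of $\ZFC$ has an $\omega$-model, must it have a rectangular $\omega_1$-like $\omega$-model?
\end{question}

Finally, theorem~\ref{T.OwnL} is a consistency result. A positive answer to the next question would make its conclusion outright.

\begin{question}
Does $\ZFC+\Con(\ZFC)$ prove that there is a non-rectangular $\omega_1$-like $M\models\ZFC$ such that $L^M$ is rectangular?
\end{question}

\end{document}
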